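\documentclass{amsart}
\usepackage{amscd}
\usepackage{amssymb}

\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cO{\mathcal O}
\def\cM{{\mathcal M}_{\mathrm{pctf}}}
\def\cdh{{\mathrm{cdh}}}
\def\red{{\mathrm{red}}}
\def\Spec{\operatorname{Spec}}
\def\MSpec{\operatorname{MSpec}}
\def\Hom{\operatorname{Hom}}
\def\Map{\operatorname{Map}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\fp}{{\mathfrak p}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Closed covers, blow-ups and $cdh$ descent}
\author{Claude}
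\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Corti\~nas, Haesemeyer, Walker
and Weibel on the Mayer-Vietoris property for blow-up squares of toric
schemes. A computation with three hypersurfaces takes the place of
resolution of singularities. The proof applies to all abstract blow-ups
of schemes of finite type over any noetherian ring.
\end{abstract}

\subjclass[2020]{19E08, 14F20, 14M25}
\keywords{abstract blow-ups, $cdh$ descent, toric varieties, monoid schemes}

\maketitle

\section*{}

This paper gives a short proof of the following theorem of Corti\~nas,
Haesemeyer, Walker and Weibel \cite[Thm.\,0.1]{CHWW}, which we obtain as
Corollary \ref{cor:toric}.

\begin{thm}\label{thm:intro}
Let $k$ be a commutative regular noetherian ring that contains an
infinite field. Suppose that a presheaf of spectra $\cG$ on $k$-schemes
of finite type has the Mayer-Vietoris property for Zariski covers, for
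finite abstract blow-ups, and for blow-ups with regularly embedded
center. Then it has this property for every abstract blow-up square of
toric $k$-schemes that comes from a subdivision of a fan.
\end{thm}

Our argument never uses the torus. It gives the conclusion for
\emph{every} abstract blow-up square, over \emph{every} noetherian ring
$k$ (Theorem \ref{thm:main}). In the hypothesis, closed covers may
replace finite abstract blow-ups, and only regular centers of
codimension two are needed. We also deduce the version for monoid
schemes, \cite[Thm.\,14.3]{CHWW}, as Theorem \ref{thm:monoid}.

The proof in \cite{CHWW} rests on the Bierstone-Milman resolution of
singularities, on minimal reductions of ideals, and on Hochster's
theorem that toric schemes are Cohen-Macaulay. Together these tools lead
to blow-ups with regularly embedded center. We reach such blow-ups by
adding variables. Let $a$ and $b$ be nonzero elements of a domain $A$.
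Then $\Spec A$ is the intersection of the hypersurfaces $s=a$ and $t=b$
in $\Spec A[s,t]$. On the intersection, $s,t$ is the arbitrary pair
$a,b$. On each of the two hypersurfaces, and on their union, it is a
regular sequence. Descent for this closed cover therefore gives descent
for the blow-up of the ideal $(a,b)$. Such blow-ups suffice to dominate
any proper birational morphism, and noetherian induction does the rest.

Section \ref{sec:closed} collects formal consequences of descent for
open and closed covers. The computation just described is in Section
\ref{sec:blowup}. It is applied to birational morphisms in Section
\ref{sec:birat}, and Theorem \ref{thm:intro} is proved in Section
\ref{sec:main}. These four sections use only textbook facts about
regular sequences, blow-ups and valuation rings. Section
\ref{sec:monoid} translates the result into the language of monoid
schemes, and is not needed for Theorem \ref{thm:intro}. We take
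definitions from \cite{CHWW}, but we assume none of its results.

Over a field of characteristic zero, a criterion of this kind for all
schemes is due to Haesemeyer \cite{Hae}; see \cite[Thm.\,3.12]{CHSW}.
His proof uses Hironaka's theorem. The toric theorem was extended to
mixed characteristic in \cite[\S3]{CHWW2}, by the original method. The
authors point out there (Remark 3.5.1) that their proof requires $k$ to
have finite Krull dimension; ours does not. Criteria that avoid
resolution were found by Khan \cite[Thm.\,5.6]{Khan} and by Land and
Tamme \cite[Thm.\,A.2]{LT}, following Kerz, Strunk and Tamme \cite{KST}.
They do not give Theorem \ref{thm:intro}, because they start from
descent for \emph{derived} blow-ups, which Khan assumes and which holds
for the invariants considered by Land and Tamme.

We borrow two ideas from these papers. Comparing a blow-up with the
pullback of the blow-up of affine space at the origin comes from
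\cite{KST}, and is also used in \cite{Khan} and \cite{LT}. Using closed
covers to pass from hypersurfaces to their intersections is a step in
Haesemeyer's proof \cite[Cor.\,6.2]{Hae}, where the hypersurfaces
themselves are handled by resolution. What appears to be new is that the
hypersurfaces can be chosen so that the center is already regularly
embedded in them (Proposition \ref{prop:two}).

\section{Closed covers}\label{sec:closed}

Fix a commutative noetherian ring $k$. By a \emph{scheme} we mean a
$k$-scheme of finite type. One may also require all schemes to be
separated, since our constructions preserve this condition. We consider
cartesian squares
\begin{equation}\label{sq}
\begin{CD}
D @>>> Y\\
@VVV @VV{p}V\\
C @>{e}>> X.
\end{CD}
\end{equation}
The square is an \emph{open cover} (resp.\ a \emph{closed cover}) if $e$
and $p$ are open (resp.\ closed) immersions whose images cover the set
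$X$. It is an \emph{abstract blow-up} if $e$ is a closed immersion, $p$
is proper, and $p$ is an isomorphism over $X\setminus C$. An abstract
blow-up is \emph{finite} if $p$ is finite. A presheaf of spectra has the
\emph{Mayer-Vietoris property} for a class of squares if it sends
$\emptyset$ to a contractible spectrum and sends these squares to
homotopy cartesian squares.

\begin{defn}\label{def:basic}
A presheaf of spectra on schemes satisfies \emph{basic descent} if it
has the Mayer-Vietoris property for
\begin{enumerate}
\item open covers;
\item closed covers;
\item the blow-up of an affine scheme $H$ along $V(s,t)$, whenever the
functions $s,t$ form a regular sequence in $\cO_{H,x}$ for all
$x\in V(s,t)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:weak}
The three Mayer-Vietoris hypotheses of Theorem \ref{thm:intro} imply
basic descent.
\end{lem}

\begin{proof}
Only (2) needs an argument. The finite abstract blow-up with
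$C=X_\red$ and $Y=\emptyset$ shows that $\cG(X)\simeq\cG(X_\red)$ for
all $X$. We may therefore pull a closed cover of $X$ back to $X_\red$,
where it becomes a finite abstract blow-up.
\end{proof}

Until the end of Section \ref{sec:birat}, $\cG$ is a presheaf satisfying
basic descent. Given a closed subscheme $C\subseteq X$ and a scheme $T$
over $X$, write $\cG(T,C)$ for the homotopy fiber of
$\cG(T)\to\cG(T\times_XC)$. Condition (2) with $Y=\emptyset$ says that
$\cG$ is insensitive to nilpotents. Hence, up to natural weak
equivalence, $\cG(T,C)$ depends on $C$ only through its underlying set.

\begin{defn}
Let \eqref{sq} be a cartesian square in which $e$ is a closed immersion.
Its \emph{defect} is the presheaf $\Phi$ on schemes over $X$ given by
\[
\Phi(T)=\operatorname{hofib}\bigl(\cG(T,C)\to\cG(T\times_XY,C)\bigr).
\]
\end{defn}

Thus $\Phi(T)\simeq\ast$ if and only if $\cG$ has the Mayer-Vietoris
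property for the pullback of the square to $T$. Open and closed covers
are stable under pullback, and homotopy fibers preserve homotopy
cartesian squares. So $\Phi$ itself has the Mayer-Vietoris property for
open and closed covers.

\begin{lem}\label{lem:formal}
In this situation:
\begin{enumerate}
\item[(a)] If a closed subscheme $Y'\subseteq Y$ contains every point of
$Y\setminus D$, then $\cG(Y,C)\to\cG(Y',C)$ is a weak equivalence.
\item[(b)] If $\Phi(U)\simeq\ast$ for every affine open $U\subseteq T$,
then $\Phi(T)\simeq\ast$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the Mayer-Vietoris property for the closed cover
$Y=Y'\cup D$. For (b), write $T=U_1\cup\dots\cup U_n$ with the $U_i$
affine and open, and use induction on $n$. If $T$ is separated, then
$(U_1\cup\dots\cup U_{n-1})\cap U_n$ is a union of $n-1$ affine opens,
so the induction goes through. In general this intersection is
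separated, so the same induction now applies to any $T$.
\end{proof}

\section{Blow-ups along two functions}\label{sec:blowup}

The next proposition is the only place where condition (3) is used.

\begin{prop}\label{prop:two}
Let $a$ and $b$ be nonzero global functions on an integral scheme $X$.
Then $\cG$ has the Mayer-Vietoris property for the blow-up of $X$ along
$V(a,b)$.
\end{prop}

\begin{proof}
Let $P$ be the blow-up of $\A^2=\Spec k[s,t]$ along $V(s,t)$, and let
$\Phi$ be the defect of this blow-up square. For any scheme $T$ over
$\A^2$, the blow-up of $T$ along $V(s,t)$ is a closed subscheme of
$T\times_{\A^2}P$, because its Rees algebra is a quotient of the
pullback of the Rees algebra of $P$. The two schemes agree away from
$V(s,t)$. By Lemma \ref{lem:formal}(a), we have $\Phi(T)\simeq\ast$ if
and only if $\cG$ has the Mayer-Vietoris property for the blow-up of $T$
along $V(s,t)$.

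Regard $X$ as a scheme over $\A^2$ by means of $(a,b)$. We must show
that $\Phi(X)\simeq\ast$. By Lemma \ref{lem:formal}(b) we may assume
that $X=\Spec A$ for a domain $A$. Consider the hypersurfaces
\[
H_1=V(s-a),\qquad H_2=V(t-b),\qquad H=V\bigl((s-a)(t-b)\bigr)
\]
in $\Spec A[s,t]$. They are schemes over $\A^2$ by means of $(s,t)$, and
\[
\begin{CD}
X @>>> H_2\\
@VVV @VVV\\
H_1 @>>> H
\end{CD}
\]
is a closed cover of schemes over $\A^2$. It therefore suffices to show
that $\Phi$ is contractible on $H_1$, $H_2$ and $H$.

Each of the three is $V(g)$ for a polynomial $g$ whose constant term
($-a$, $-b$ or $ab$) is nonzero in the domain $A=A[s,t]/(s,t)$. Hence
$s,t,g$ is a regular sequence in the local ring of $\Spec A[s,t]$ at any
point $x$ of $V(s,t,g)$. In a noetherian local ring, every permutation
of a regular sequence is regular \cite[\S16]{Mat}. So $g,s,t$ is
regular, and $s,t$ is a regular sequence in $\cO_{V(g),x}$. Condition
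(3) now gives $\Phi(V(g))\simeq\ast$.
\end{proof}

\section{Birational morphisms}\label{sec:birat}

In this section $X=\Spec A$ is an integral affine scheme with function
field $K$, and $p:Y\to X$ is a proper birational morphism with $Y$
integral. We begin with a classical form of Chow's lemma. The argument
is Zariski's; compare \cite[VI, \S17]{ZS}.

\begin{lem}\label{lem:chow}
There are $r_1,\dots,r_n\in K^\times$ with the following property. Let
$X'\to X$ be birational with $X'$ integral, and suppose that, for each
$i$, every local ring of $X'$ contains $r_i$ or $1/r_i$. Then $X'\to X$
factors through $p$.
\end{lem}

\begin{proof}
Cover $Y$ by finitely many affine opens $\Spec B_j$, with
$A\subseteq B_j\subseteq K$. Choose finitely many nonzero generators for
each $A$-algebra $B_j$, and let $r_1,\dots,r_n$ be the list of all of
them.

Given $x\in X'$, choose a valuation ring $R$ of $K$ that dominates
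$\cO_{X',x}$. Since $p$ is proper, $\Spec R\to X$ lifts to $Y$, so $R$
contains some $B_j$. If a chosen generator $r$ of $B_j$ were not in
$\cO_{X',x}$, then $1/r$ would lie in the maximal ideal of $\cO_{X',x}$,
and hence in that of $R$. This is impossible because $r\in R$. Thus
$B_j\subseteq\cO_{X',x}$, which means that the rational map
$X'\dashrightarrow Y$ is defined near $x$. These local morphisms glue,
since $X'$ is integral and $Y$ is separated.
\end{proof}

\begin{prop}\label{prop:birat}
Every nonzero $c\in A$ has a nonzero multiple $b$ such that, for
$W=V(b)$, the map $\cG(X,W)\to\cG(Y,W)$ is a weak equivalence.
\end{prop}

\begin{proof}
Write the elements of Lemma \ref{lem:chow} as $r_i=a_i/b$, with
$a_i\in A$ and a common denominator $b\in cA$. Each of the ideals
$I_i=(a_ib,\,b^2)$ has the same zero set as $b$. Blowing up
$I_1,\dots,I_n$ in turn, starting from $X$ and from $Y$, gives two
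towers of integral schemes
\[
X_n\to\dots\to X_1\to X,\qquad Y_n\to\dots\to Y_1\to Y.
\]
Proposition \ref{prop:two} applies to every step, so the maps
$\cG(X,W)\to\cG(X_n,W)$ and $\cG(Y,W)\to\cG(Y_n,W)$ are weak
equivalences.

All the $I_i$ become invertible on $X_n$ and on $Y_n$. In a local ring
of $X_n$, one of the two given generators of $I_i$ therefore divides the
other, so that ring contains $r_i$ or $1/r_i$. By Lemma \ref{lem:chow},
$X_n\to X$ factors through $Y$. The universal property of blowing up
\cite[II.7.14]{Hart} now gives $X$-morphisms $X_n\to Y_n$ and
$Y_n\to X_n$. They are mutually inverse, because they induce the
identity on $K$ and both schemes are integral and separated. Hence in
\[
\cG(X,W)\to\cG(Y,W)\to\cG(Y_n,W)
\]
both the composite and the second map are weak equivalences. So is the
first map.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{thm}\label{thm:main}
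Let $k$ be a commutative noetherian ring, and let $\cG$ be a presheaf of
spectra on $k$-schemes of finite type, or on separated ones. If $\cG$
satisfies basic descent, then it has the Mayer-Vietoris property for all
abstract blow-up squares.
\end{thm}

\begin{proof}
Let $\Phi$ be the defect of an abstract blow-up square \eqref{sq}. We
show that $\Phi(X)\simeq\ast$. Abstract blow-ups are stable under
pullback, so by Lemma \ref{lem:formal}(b) we may assume that
$X=\Spec A$. By noetherian induction we may also assume that
$\Phi(W)\simeq\ast$ for all closed subschemes $W\ne X$. If $X$ is not
integral, the Mayer-Vietoris property of $\Phi$ for closed covers
finishes the proof. If $C=X$ there is nothing to prove. So suppose that
$A$ is a domain and that the ideal of $C$ contains an element $c\ne0$.

Let $Y'$ be the closure of $Y\setminus D$ in $Y$, with its reduced
structure. It is integral, and it is proper and birational over $X$.
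Proposition \ref{prop:birat} provides a closed subscheme $W$, with
$C\subseteq W\ne X$, such that $\cG(X,W)\to\cG(Y',W)$ is a weak
equivalence. By Lemma \ref{lem:formal}(a), so is
$\cG(X,W)\to\cG(Y,W)$. In other words, $\cG$ has the Mayer-Vietoris
property for the right square in
\[
\begin{CD}
D @>>> W\times_XY @>>> Y\\
@VVV @VVV @VVV\\
C @>>> W @>>> X.
\end{CD}
\]
It has the property for the left square because $\Phi(W)\simeq\ast$.
Hence it has the property for the outer rectangle.
\end{proof}

\begin{cor}\label{cor:toric}
Theorem \ref{thm:intro} holds, and it remains true for every commutative
noetherian ring $k$.
\end{cor}

\begin{proof}
The squares in question are abstract blow-ups of $k$-schemes of finite
type. Apply Lemma \ref{lem:weak} and Theorem \ref{thm:main}.
\end{proof}

\begin{ex}
Homotopy $K$-theory $KH$ has the Mayer-Vietoris property for open covers
\cite{TT}, for closed covers \cite{Wei}, and for blow-ups with regularly
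embedded center (\cite{Th}; see \cite[Thm.\,3.6]{Hae}). Theorem
\ref{thm:main} thus recovers Cisinski's theorem \cite{Cis} that $KH$ has
this property for abstract blow-ups.
\end{ex}

\begin{rem}
The application to the cyclotomic trace in \cite[\S14]{CHWW} involves
towers $\{\cG^\nu\}$ of presheaves. There a tower of spectra counts as
contractible if each of its towers of homotopy groups is pro-zero. Lemma
\ref{lem:weak} and Theorem \ref{thm:main} hold in that setting with the
same proofs. Indeed, all we have used about contractibility is that it
passes from any two terms of a fibration sequence to the third.
\end{rem}

\section{$cdh$ descent for monoid schemes}\label{sec:monoid}

Theorem 14.3 of \cite{CHWW} is phrased in terms of a fibrant replacement
on a site of monoid schemes. To deduce it from Theorem \ref{thm:main},
we need to know that descent on that site follows from the
Mayer-Vietoris property. This is part of \cite[Prop.\,12.10]{CHWW}. For
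completeness we prove it directly, along the lines of Voevodsky's theory
of $cd$ structures \cite{Voe}. Lemmas \ref{lem:fibrant} and
\ref{lem:strict} adapt the arguments for \cite[Thm.\,12.7]{CHWW}.

We first recall the definitions. Monoids are commutative and have a
zero. A monoid scheme $(X,\cA)$ of finite type is glued from finitely
many prime spectra $\MSpec A$ of finitely generated monoids. It has
finitely many points, and $U_x=\MSpec\cA_x$ is the smallest open
neighborhood of $x$. A \emph{closed immersion} is given over each affine
open by a surjection of monoids. It is \emph{equivariant} if these
surjections are quotients $A\to A/I$ by ideals. A monoid scheme is
\emph{separated} if its diagonal is a closed immersion.

A \emph{valuation monoid} is a cancellative monoid $V$ that contains $v$
or $1/v$ for every nonzero $v$ in its pointed group completion $V^+$. A
morphism $Y\to X$ is \emph{proper} if, for all such $V$ and all
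$\MSpec V\to X$, every lift $\MSpec V^+\to Y$ extends uniquely to a lift
$\MSpec V\to Y$. Proper morphisms are stable under composition and
pullback. Closed immersions are proper, because $V\to V^+$ is injective.

The category $\cM$ consists of the separated monoid schemes of finite
type whose stalks have the form $B/I$, with $B$ a submonoid of
$M\cup\{0\}$ for a torsionfree abelian group $M$. A \emph{$cdh$ square}
is a square \eqref{sq} in $\cM$ that is either an open cover, or an
abstract blow-up with $e$ equivariant. The \emph{$cdh$ topology} is the
coarsest topology in which $\{e,p\}$ generates a covering sieve for each
$cdh$ square and the empty sieve covers $\emptyset$.

Let $\cF\to\bH_\cdh(-,\cF)$ be a fibrant replacement in Jardine's model
structure on presheaves of spectra \cite{Jar}. One says that $\cF$
satisfies \emph{$cdh$ descent} if this map is a weak equivalence on
every object. We use two standard features of the model structure.
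First, the replacement induces isomorphisms on sheaves of homotopy
groups. Second, a fibrant presheaf $\cE$ extends to the functor
$\Map(-,\cE)$ on presheaves of sets. This functor sends pushouts along
monomorphisms to homotopy cartesian squares, and it sends maps that
sheafify to isomorphisms to weak equivalences.

Call $T\in\cM$ \emph{integral} if it is irreducible and its stalks embed
in the stalk $\cA_\eta$ at its generic point $\eta$. A morphism from
such a $T$ factors through an equivariant closed subscheme as soon as
$\eta$ maps into that subscheme. Every closed subset of $X\in\cM$
supports a reduced equivariant closed subscheme, defined locally by an
intersection of primes. This subscheme lies in $\cM$, and it is integral
if the subset is irreducible. As in Lemma \ref{lem:weak}, the inclusion
$X_\red\to X$ and the decompositions of $X_\red$ into two closed subsets
give $cdh$ squares. In particular, $X$ is covered by its irreducible
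components, which are integral.

\begin{lem}\label{lem:fibrant}
A fibrant presheaf on $\cM$ has the Mayer-Vietoris property for $cdh$
squares.
\end{lem}

\begin{proof}
Its value on $\emptyset$ is contractible, since the empty sieve covers
$\emptyset$. Given a $cdh$ square, form the pushout $Q=Y\amalg_DC$ of
presheaves of sets. As $D\to Y$ is a monomorphism, it suffices to show
that $Q\to X$ sheafifies to an isomorphism. Its image is a covering
sieve, so we need only check that $Q(T)\to X(T)$ is injective for
integral $T$.

The square is cartesian and $e$ is a monomorphism. It thus remains to
show that $f=g$ whenever $f,g\in Y(T)\setminus D(T)$ satisfy $pf=pg$.
This is clear for an open cover. For an abstract blow-up, $f$ and $g$
send $\eta$ into $Y\setminus D\cong X\setminus C$, so they agree on
$U_\eta$. Their equalizer is a closed subscheme of $T$, because $Y$ is
separated. Over $U_t$ it is given by a quotient of $\cA_t$ through which
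the injection $\cA_t\to\cA_\eta$ factors. Hence it is all of $T$.
\end{proof}

\begin{lem}\label{lem:strict}
Let \eqref{sq} be an abstract blow-up in $\cM$ with $e$ equivariant.
Suppose that $T$ is integral and that $T\to X$ does not factor through
$C$. Then there is a proper morphism $T'\to T$, with $T'$ integral,
which is an isomorphism away from $T\times_XC$ and for which $T'\to X$
factors through $Y$.
\end{lem}

\begin{proof}
The proper morphism $T\times_XY\to T$ is an isomorphism away from
$T\times_XC$, so we may regard $\eta$ as a point of $T\times_XY$. Define
a closed subscheme $T'$ of $T\times_XY$ as follows. Over an affine open
$\MSpec B$ that contains $\eta$, take the spectrum of the image of
$B\to\cA_\eta$. Over the other affine opens, take the empty scheme. This
is compatible with localization. The resulting $T'$ is separated and
proper over $T$, and its stalks are finitely generated submonoids of
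$\cA_\eta$. It agrees with $T$ away from $T\times_XC$ because $T$ is
integral.
\end{proof}

\begin{prop}\label{prop:vanish}
Let $\cE$ be a presheaf of spectra on $\cM$ with the Mayer-Vietoris
property for $cdh$ squares. If its $cdh$ sheaves of homotopy groups
vanish, then $\cE(X)\simeq\ast$ for all $X$.
\end{prop}

\begin{proof}
Let $\rho(x)$ be the rank of the unit group of $\cA_x$. It is unchanged
on passing to an open or an equivariant closed subscheme. If $x\ne y$ is
a generalization of $y$, corresponding to a prime $\fp$ of $\cA_y$, then
$\rho(x)>\rho(y)$. Indeed, the unit group of $\cA_x$ is the group
completion of the cancellative monoid $\cA_y\setminus\fp$. It contains
the units of $\cA_y$ and also a nonunit of $\cA_y$, no positive power of
which is a unit of $\cA_y$.

Define the \emph{width} of $X$ to be $\max\rho-\min\rho$, and give
$\emptyset$ width $-1$. If an open or equivariant closed subscheme of a
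nonempty $X$ misses all generic points, or misses all closed points,
then it has smaller width.

Fix $d\ge0$, and assume inductively that $\cE$ is contractible in width
less than $d$. Let $X$ have width at most $d$, and let
$0\ne\alpha\in\pi_q\cE(X)$. We make three observations.
\begin{enumerate}
\item[(i)] \emph{The class $\alpha$ is nonzero on some irreducible
component of $X$.} Split $X_\red$ into one component and the union of
the others. The intersection contains no generic point, so $\alpha$ is
nonzero on one of the two pieces. Now use induction on the number of
components.
\item[(ii)] \emph{The class $\alpha$ is nonzero on some $U_x$.} Argue in
the same way with the cover by the $U_x$ for $x$ closed. Here the
intersections contain no closed point.
\item[(iii)] \emph{If $T'\to T$ is as in Lemma \ref{lem:strict} and $T$
has width at most $d$, then so does $T'$, and $\cE(T)\simeq\cE(T')$.}
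For $t'\in T'$ over $t\in T$ we have
$\cA_t\subseteq\cA_{t'}\subseteq\cA_\eta$, so
$\rho(t)\le\rho(t')\le\rho(\eta)$. Moreover $T\times_XC$ and
$T'\times_XC$ miss $\eta$, so $\cE$ is contractible on both.
\end{enumerate}

Call $(T,\alpha)$ a \emph{test pair} if $T$ is integral of width at most
$d$ and $0\ne\alpha\in\pi_q\cE(T)$. Call a sieve $S$ on an object $X$ of
$\cM$ \emph{large} if, for every test pair $(T,\alpha)$ and every
$f:T\to X$, there is a $g:T'\to T$ such that $(T',g^*\alpha)$ is a test
pair and $fg\in S$. The large sieves form a Grothendieck topology:
maximal sieves and pullbacks of large sieves are clearly large, and
transitivity follows by composing two such maps $g$.

The empty sieve on $\emptyset$ is large. The sieve of an open cover is
large by (ii), because each $U_t\subseteq T$ maps into one member of the
cover. The sieve of an abstract blow-up is large by Lemma
\ref{lem:strict} and (iii). Hence every $cdh$ covering sieve is large.

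If $(T,\alpha)$ were a test pair, the sieve of maps to $T$ that kill
$\alpha$ would be a covering sieve by hypothesis, but it would not be
large. So there are no test pairs. By (i), $\cE$ is contractible in
width at most $d$.
\end{proof}

In view of Lemma \ref{lem:weak}, the following theorem contains
\cite[Thm.\,14.3]{CHWW}. Recall that the \emph{realization} $X_k$ of a
monoid scheme $X$ is obtained by replacing each chart $\MSpec A$ with
$\Spec k[A]$.

\begin{thm}\label{thm:monoid}
Let $k$ be a commutative noetherian ring, and let $\cG$ be a presheaf of
spectra on separated $k$-schemes of finite type that satisfies basic
descent. Then $\cF(X)=\cG(X_k)$ satisfies $cdh$ descent on $\cM$.
\end{thm}

\begin{proof}
The functor $A\mapsto k[A]$ preserves pushouts, localizations,
surjections and quotients by ideals. Realization therefore preserves
cartesian squares, open covers, closed immersions, separatedness, and
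complements of equivariant closed subschemes.

It also preserves properness, by the following argument from
\cite[\S8]{CHWW}. For a local $k$-algebra $R$ we have
$X_k(R)=\Hom(\MSpec(R,\times),X)$. This is clear for affine $X$, and it
follows in general because a morphism of either kind factors through
each chart that contains the image of the closed point. If $R$ is a
valuation ring with fraction field $L$, then $(R,\times)$ is a valuation
monoid with pointed group completion $(L,\times)$. So the realization of
a proper morphism is of finite type and satisfies the valuative
criterion. It is therefore proper \cite[II.4.7]{Hart}.

Thus a $cdh$ square realizes to an open cover or an abstract blow-up. By
Theorem \ref{thm:main}, $\cF$ has the Mayer-Vietoris property for $cdh$
squares. By Lemma \ref{lem:fibrant}, so does the homotopy fiber of
$\cF\to\bH_\cdh(-,\cF)$. The sheaves of homotopy groups of this fiber
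vanish, so it is contractible on every object by Proposition
\ref{prop:vanish}.
\end{proof}

\end{document}
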